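\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Principal curvatures in hyperbolic space]{Principal curvatures of complete hypersurfaces\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that the principal curvatures of a complete hypersurface immersed in hyperbolic space avoid an interval $(a,b)$ and occur on both sides of it. We prove that, for one of the two orientations, $a$ is positive and at some point all the principal curvatures above the interval are at least $1/a$. This is sharp. It extends the principal curvature theorem of Smyth and Xavier from Euclidean to hyperbolic space.

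We also prove that if zero separates two consecutive principal curvatures, then the two become arbitrarily small at points arbitrarily close to each other.

As a consequence, Efimov's theorem holds in hyperbolic $4$-space with the best possible constant: no complete hypersurface has Ricci curvature at most $-2-\ep$ with $\ep>0$. In higher dimensions the corresponding statement follows whenever the mean curvature or the sectional curvature is bounded on one side.

The proofs proceed by lifting round balls from the sphere at infinity to the hypersurface.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}

\section{Introduction}

Obstructions to realising complete manifolds of negative curvature as hypersurfaces have been sought since the theorems of Hilbert and Efimov on surfaces in $\R^3$. In higher dimensions the basic obstruction is the principal curvature theorem of Smyth and Xavier, which concerns Euclidean space. Our subject is the same question in the hyperbolic space $\Hy^{n+1}$ of curvature $-1$.

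Throughout, $x:M\to\Hy^{n+1}$ is a smooth immersion of a connected manifold of dimension $n\geq 2$ such that
\begin{enumerate}
\item the induced metric is complete, and
\item a unit normal field $N$ has been chosen.
\end{enumerate}
The second condition can always be met on a double cover. The immersion need not be proper, and its curvature need not be bounded.

Let $A$ be the shape operator, $\la_1\leq\dots\leq\la_n$ its eigenvalues and $H$ their sum. Our main theorem locates the possible gaps between the principal curvatures.

\begin{theorem}\label{gap}
Suppose that $\sup_M\la_k<\inf_M\la_{k+1}$ for some $k$ with $1\leq k\leq n-1$. Then, after possibly replacing $N$ by $-N$ and $k$ by $n-k$, the number $a=\sup_M\la_k$ is positive and there is a point of $M$ at which $\la_{k+1}\geq 1/a$.
\end{theorem}

In particular, the closure of a gap never contains zero. The tube of radius $r$ about a totally geodesic $\Hy^k$ has $\la_k=\tanh r$ and $\la_{k+1}=\coth r$. So the bound $1/a$ is sharp, and gaps come arbitrarily close to zero.

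Near zero we can say more.

\begin{theorem}\label{near}
Suppose that $\la_k\leq 0\leq\la_{k+1}$ on $M$ for some $k$ with $1\leq k\leq n-1$. Then there are points $y_j,y_j'\in M$ such that
$$\dist_M(y_j,y_j')\to 0,\qquad \la_k(y_j)\to 0,\qquad \la_{k+1}(y_j')\to 0.$$
\end{theorem}

Round cylinders show that Theorem~\ref{near} fails in Euclidean space.

By the Gauss equation, the eigenvalues of the Ricci tensor of $M$ are
\begin{equation}\label{gauss}
-(n-1)-\la_i(\la_i-H),\qquad 1\leq i\leq n.
\end{equation}
This leads to the following form of Efimov's theorem.

\begin{theorem}\label{efimov}
A complete hypersurface of $\Hy^4$ with $\Ric<-2$ satisfies $\inf_M|A|=0$. Consequently, if $\ep>0$, no complete Riemannian $3$-manifold with $\Ric\leq-2-\ep$ has a smooth isometric immersion in $\Hy^4$.
\end{theorem}

\begin{proof}
By \eqref{gauss} we have $\la_i(\la_i-H)>0$ for each $i$. So no $\la_i$ vanishes, and they do not all have the same sign. As $M$ is connected, we may choose $N$ so that $\la_1\leq\la_2<0<\la_3$ everywhere. The inequality for $i=2$ now gives $\la_1+\la_3>0$, whence $|A|\leq\sqrt3\,\la_3$. By Theorem~\ref{near}, $\inf\la_3=0$. Finally, the numbers \eqref{gauss} tend to $-2$ along any sequence on which $|A|\to0$.
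\end{proof}

Hyperplanes show that $\ep$ cannot be zero. For $n\geq4$ we prove in Section~\ref{S:higher} that $\Ric\leq-(n-1)-\ep$ is impossible if $H$ or the sectional curvature is bounded on one side, or if $H$ is uniformly continuous. We do not remove these hypotheses when $n\geq 4$. That section has further consequences. For instance, a closed hypersurface of a hyperbolic manifold with nowhere vanishing Gauss--Kronecker curvature is locally convex.

The subject has a long history. N.~V.~Efimov~\cite{ef} proved that no complete surface in $\R^3$ has curvature bounded above by a negative constant; see~\cite{km} for an exposition. R.~Reilly~\cite{re} and S.-T.~Yau~\cite{ya} asked whether the same holds for the Ricci curvature of hypersurfaces; see also~\cite{cfm}. B.~Smyth and F.~Xavier~\cite{sx} showed that if a complete Euclidean hypersurface has principal curvatures of both signs, then those of each sign come arbitrarily close to zero. From this they answered the question in $\R^4$, and in higher dimensions when the sectional curvature omits some real value. The algebra by which we pass from principal curvatures to Ricci curvature is of the same kind as theirs. Smyth~\cite{sm} later considered hypersurfaces of spheres.

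In hyperbolic space, the earlier results closest to ours concern surfaces. J.-M.~Schlenker~\cite{sc} excluded complete surfaces in $\Hy^3$ with curvature $K\leq-1-\ep$ and $|\nabla K|/|K|^{3/2}$ bounded. J.~A.~G\'alvez, A.~Mart\'{\i}nez and J.~L.~Teruel~\cite{gmt} excluded complete surfaces with $K\leq-1$ and one principal curvature bounded away from zero. Their methods are two-dimensional. In dimension three, A.~Asperti, R.~Chaves and L.~Sousa~\cite{acs} showed that a complete minimal hypersurface of $\Hy^4$ with Ricci curvature bounded below has $\inf|\det A|=0$. To our knowledge, neither Theorem~\ref{efimov} nor a hyperbolic principal curvature theorem for $n\geq3$ has appeared before.

\subsection*{Outline of the proof of Theorem~\ref{gap}}
Smyth and Xavier use a value in the gap to produce a complete, locally convex parallel hypersurface, and then apply the structure theory of convex hypersurfaces. In $\Hy^{n+1}$ a value $\ka\in(-1,1)$ corresponds to no parallel hypersurface. It gives instead a complete spacelike hypersurface in de Sitter space, that is, a family of round balls in the sphere at infinity. The ball attached to $y\in M$ consists of the points seen from $x(y)$ at an angle less than $\arccos\ka$ from the normal. The centres of these balls define a local diffeomorphism $z:M\to S^n$.

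The first step (Section~\ref{S:lift}) shows that, for one of the two orientations, all these balls lift under $z$. It uses the refocusing of geodesics on the sphere at distance $\pi$. In Section~\ref{S:enlarge} a gradient flow extends the lifts to the larger balls of angle $\arccos a$, where $a$ is the lower end of the gap.

In Section~\ref{S:blocked} we find a lifted ball with two boundary points across which the lift cannot be continued. Every lifted ball that overlaps this one misses both points. Hence the corresponding half-spaces miss the geodesic joining them.

In Section~\ref{S:touch} we slide a point away from this geodesic until a certain height function on $M$ first touches zero. The lifts provide the compactness needed for the contact to occur at a point of $M$ and not at infinity. This is why no bound on the curvature is required. Both theorems then follow from the second derivative test (Section~\ref{S:proof}).

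The maximal balls that we use are those of R.~Kulkarni and U.~Pinkall~\cite{kp}. The relation between spacelike hypersurfaces in de Sitter geometry and flat conformal structures was developed, in the compact case, by K.~Scannell~\cite{sca}.

\subsection*{Remarks on notation}
Points of $M$ are written $y$, points of $\Hy^{n+1}$ are written $p$, points of de Sitter space $v$ or $w$, and points at infinity $\eta$ or $\xi$. Gradients and norms on $M$ refer to the metric induced by $x$ unless another metric is named. Our sign convention is $dN=-dx\circ A$, so that spheres have positive principal curvatures for the inner normal. For a number or function $c$ we put
$$\omega(c)=\min_i|\la_i-c|.$$
This is a function on $M$, and $|(A-c)X|\geq\omega(c)|X|$ for every tangent vector $X$.

\tableofcontents

\section{Preliminaries}\label{S:prel}

We collect here the formulae and definitions used later. The proof of Lemma~\ref{maxball} is postponed to the Appendix.

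\subsection{Round balls and de Sitter space}
Give $\R\oplus\R^{n+1}$ the Lorentzian product $\ip{u}{v}=-u_0v_0+u'\cdot v'$, and let
$$\Hy^{n+1}=\{p:\ip pp=-1,\ p_0>0\},\qquad \dS=\{v:\ip vv=1\}.$$
A point $\eta$ of the unit sphere $S^n\subset\R^{n+1}$, viewed as the sphere at infinity, is represented by the null vector $\hat\eta=(1,\eta)$.

Each $v\in\dS$ can be written uniquely as $v=(\cot\rho,z/\sin\rho)$ with $z\in S^n$ and $0<\rho<\pi$. The set
$$D(v)=\{\eta\in S^n:\ip v{\hat\eta}>0\}$$
is the open ball with centre $z$ and radius $\rho$. We call such sets \emph{round balls}. The vector $-v$ has centre $-z$ and radius $\pi-\rho$. In these coordinates the metric of $\dS$ is
\begin{equation}\label{dsmetric}
\frac{|dz|^2-d\rho^2}{\sin^2\rho}.
\end{equation}
If $v_1,v_2$ have radii $\rho_1,\rho_2$ and their centres are at distance $d$, then
$$\ip{v_1}{v_2}=\frac{\cos d-\cos\rho_1\cos\rho_2}{\sin\rho_1\sin\rho_2}.$$
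Disjoint balls have $\rho_1+\rho_2\leq d\leq\pi$, so
\begin{equation}\label{meet}
\ip{v_1}{v_2}>-1\quad\Longrightarrow\quad D(v_1)\cap D(v_2)\neq\emptyset .
\end{equation}

The intersection of two round balls is connected. Indeed, if their complements are disjoint, it is a shell, which is connected as $n\geq2$. Otherwise stereographic projection from a common point of the complements makes both balls convex.

\subsection{Height and angle functions}
For a constant vector $w$, let $w^T$ denote its component tangent to $M$, so that $w=w^T+\ip NwN-\ip xwx$. Differentiation gives
\begin{equation}\label{height}
\nabla\ip xw=w^T,\qquad \nabla\ip Nw=-Aw^T,\qquad \nabla_Xw^T=\ip xwX+\ip NwAX .
\end{equation}

For $\eta\in S^n$ define
$$\theta_\eta=-\frac{\ip N{\hat\eta}}{\ip x{\hat\eta}}.$$
If $e$ is the unit vector at $x$ pointing towards $\eta$, then $\hat\eta$ is a positive multiple of $x+e$, and $\theta_\eta=\ip Ne$. From \eqref{height} we get $\nabla\theta_\eta=(\theta_\eta-A)e^T$. Hence
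\begin{equation}\label{angle}
|\nabla\theta_\eta|\geq\omega(\theta_\eta)\sqrt{1-\theta_\eta^2}.
\end{equation}

For real $\tau$ put
$$x_\tau=\cosh\tau\;x+\sinh\tau\;N\in\Hy^{n+1},\qquad N_\tau=\sinh\tau\;x+\cosh\tau\;N\in\dS .$$
Then
\begin{equation}\label{caps}
D(N_\tau(y))=\{\eta:\theta_\eta(y)>\tanh\tau\}.
\end{equation}
For fixed $y$ these balls shrink as $\tau$ increases.

\subsection{Separating functions}
Given a smooth function $\ka:M\to(-1,1)$, we always write
$$t=\artanh\ka,\qquad \Phi=N_t:M\to\dS,$$
and we let $z(y)$ and $\rho(y)$ be the centre and radius of $D(\Phi(y))$. Since
$$d\Phi(X)=\cosh t\,(\ka-A)X+\cosh^2t\;d\ka(X)\,x_t,$$
we have
\begin{equation}\label{phimetric}
\ip{d\Phi(X)}{d\Phi(X)}=\cosh^2t\,\Bigl(|(A-\ka)X|^2-\cosh^2t\;d\ka(X)^2\Bigr).
\end{equation}

\begin{definition}
The function $\ka$ is \emph{separating} if $\sup|\ka|<1$, if $\la_1<\ka<\la_n$ on $M$, and if \eqref{phimetric} is a complete Riemannian metric on $M$.
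\end{definition}

Replacing $(N,\ka)$ by $(-N,-\ka)$ preserves these conditions and replaces $\Phi$ by $-\Phi$. We call this operation \emph{reversal}.

If $\ka$ is separating, then \eqref{dsmetric} shows that $|d\rho(X)|<|dz(X)|$ for all $X\neq0$. In particular $z:M\to S^n$ is a local diffeomorphism.

\subsection{Lifts and blocked points}
Let $z:M\to S^n$ be any local diffeomorphism. A \emph{lift} of an open set $V\subset S^n$ is a continuous map $s:V\to M$ with $z\circ s=\mathrm{id}$. Lifts are open maps. The set on which two lifts agree is open and closed in their common domain. Therefore:
\begin{equation}\label{unique}
\begin{gathered}
\text{if lifts of two round balls agree at one point,}\\
\text{they agree on the whole intersection.}
\end{gathered}
\end{equation}

\begin{definition}
Let $s$ be a lift of a round ball $D$. A point $\xi\in\partial D$ is \emph{blocked} if no round ball $D'$ containing $\xi$ has a lift that agrees with $s$ on $D\cap D'$.
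\end{definition}

The following fact is part of the theory of Kulkarni and Pinkall~\cite{kp}.

\begin{lemma}\label{maxball}
Either $z$ is a diffeomorphism onto $S^n$ or onto the complement of a point, or some round ball has a lift with two distinct blocked points.
\end{lemma}

\section{A lifting lemma}\label{S:lift}

\begin{lemma}\label{lift}
Let $\ka$ be separating. After a reversal if necessary, each ball $D(\Phi(y))$ has a lift $s_y$ with $s_y(z(y))=y$, and $s_y(\eta)$ is jointly continuous in $(y,\eta)$.
\end{lemma}

\begin{proof}
In this proof, geodesics and exponential maps on $M$ are those of the pullback of the round metric by $z$.

Let $\gamma:[0,\ell)\to M$ be a maximal unit speed geodesic, and write $\rho(u)$ for $\rho(\gamma(u))$. Then $|\rho'|<1$. If $\ell$ is finite, $\rho(u)$ has a limit as $u\to\ell$ and $\gamma$ leaves every compact set. In that case $\gamma$ has infinite length in the complete metric induced by $\Phi$, so by \eqref{dsmetric} the limit is $0$ or $\pi$.

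Say that $\gamma$ \emph{falls} if
$$\rho(0)+\rho(u)<u$$
for some $u\in[0,\pi]\cap[0,\ell)$, and that it \emph{rises} if
$$\rho(0)+\rho(u)>2\pi-u$$
for some such $u$. Both are open conditions on the initial vector in the unit tangent bundle. As $|\rho'|<1$, each inequality persists when $u$ increases. They cannot both hold at the same $u\leq\pi$. So no geodesic both falls and rises.

Suppose that $\ell\leq\pi$. If $\rho(u)\to0$, then $\rho(0)<\ell$, and $\gamma$ falls. If $\rho(u)\to\pi$, then $\pi-\rho(0)<\ell$, and $\gamma$ rises. Hence a geodesic does neither exactly when
\begin{equation}\label{neutral}
\ell>\pi\quad\text{and}\quad\rho(0)+\rho(\pi)=\pi .
\end{equation}

Now fix the initial point $y$. If $\gamma$ is defined on $[0,\pi]$, so are the geodesics from $y$ in nearby directions. At time $\pi$ they all lie in the discrete set $z^{-1}(-z(y))$, so they all pass through $\gamma(\pi)$. Thus \eqref{neutral} is an open condition on the unit sphere of $T_yM$. This sphere is connected, since $n\geq2$. It follows that the geodesics from $y$ all fall, or all rise, or all satisfy \eqref{neutral}.

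Suppose that the last case occurs for some $y$. Then $\exp_y$ is defined on the closed ball of radius $\pi$ and is constant on its boundary, so it gives a lift of all of $S^n$. The image of this lift is open and compact. Hence $z$ is a diffeomorphism and every geodesic has $\ell=\infty$.

Otherwise, since $M$ is connected, either all geodesics in $M$ fall or all rise. Reversal replaces $(z,\rho)$ by $(-z,\pi-\rho)$. It preserves the geodesics and interchanges falling with rising. So we may assume that all geodesics fall. A geodesic with $\ell\leq\pi$ then has $\rho(u)\to0$, and therefore $\ell>\rho(0)$.

In either case, every geodesic from every point $y$ has $\ell>\rho(y)$. The formula
$$s_y=\exp_y\circ\,(dz_y)^{-1}\circ\exp_{z(y)}^{-1}$$
thus defines a lift of $D(\Phi(y))$, and it depends smoothly on $y$.
\end{proof}

In the next three sections, $\ka$ is a separating function for which the lifts $s_y$ exist.

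\section{Enlarging the lifted balls}\label{S:enlarge}

Let $a\in(-1,1)$ be a constant and put $\alpha=\artanh a$.

\begin{definition}\label{adm}
The number $a$ is \emph{admissible} if there is $\delta>0$ with the following property. For each $a'>a$ there is $c>0$ such that, for all $\eta\in S^n$,
\begin{equation}\label{G}
|\nabla\theta_\eta|\geq c+2|\nabla\ka|\qquad\text{wherever}\qquad a'\leq\theta_\eta\leq\ka+\delta .
\end{equation}
\end{definition}

By \eqref{caps}, the set
$$E(y)=D(\Phi(y))\cup D(N_\alpha(y))$$
is the larger of two nested round balls.

\begin{lemma}\label{enlarge}
If $a$ is admissible, then for each $y\in M$ the lift $s_y$ extends to a lift of $E(y)$.
\end{lemma}

\begin{proof}
Choose a smooth function $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta/2,\infty)$. On the open set $\{\theta_\eta>a\}$ consider the vector field
$$Y_\eta=\zeta(\theta_\eta-\ka)\,\frac{\nabla\theta_\eta}{|\nabla\theta_\eta|^2},$$
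taken to be zero where $\theta_\eta\geq\ka+\delta/2$. By \eqref{G} it is smooth, and it depends smoothly on $\eta$.

The function $\theta_\eta$ does not decrease along trajectories. Applying \eqref{G} with $a'$ equal to its initial value, we see that each forward trajectory has bounded speed and stays in the closed set $\{\theta_\eta\geq a'\}$. As $M$ is complete, the trajectory exists for all positive time. Again by \eqref{G},
$$Y_\eta(\theta_\eta-\ka)\geq\tfrac12\,\zeta(\theta_\eta-\ka).$$
So $\theta_\eta-\ka$ does not decrease, and it grows at rate at least $1/2$ while it is nonpositive. Its initial value exceeds $-2$. Hence it is positive at time $4$.

Fix $y$. For $\eta\in D(N_\alpha(y))$ we have $\theta_\eta(y)>a$. Let $y_\eta(u)$ be the trajectory of $Y_\eta$ starting at $y$. We have just shown that $\eta\in D(\Phi(y_\eta(4)))$. Therefore
$$\tilde s(\eta)=s_{y_\eta(4)}(\eta)$$
defines a lift of $D(N_\alpha(y))$.

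If $\eta$ also lies in $D(\Phi(y))$, then it lies in $D(\Phi(y_\eta(u)))$ for all $u\geq0$. The path $u\mapsto s_{y_\eta(u)}(\eta)$ is then continuous with values in the discrete set $z^{-1}(\eta)$, so it is constant. Thus $\tilde s(\eta)=s_y(\eta)$, and the two lifts fit together.
\end{proof}

\section{A ball with two blocked points}\label{S:blocked}

We now rule out the first alternative in Lemma~\ref{maxball}.

\begin{lemma}\label{blocked}
Some round ball has a lift under $z$ with two distinct blocked points.
\end{lemma}

\begin{proof}
If not, $z$ is a diffeomorphism onto $S^n$ or onto $S^n\setminus\{\xi\}$ for some $\xi$. In the first case $M$ is compact, and we let $\xi$ be any point of $S^n$.

In the second case, $z(y)\to\xi$ as $y$ leaves every compact set. The ball $D(\Phi(y))$ has a lift, so it misses $\xi$. Hence these balls shrink to $\xi$, and so do the hyperplanes $\Phi(y)^\perp\cap\Hy^{n+1}$ spanned by their boundaries. This hyperplane contains $x_t(y)$, which is at the bounded distance $|t(y)|$ from $x(y)$. It follows that $x(y)\to\xi$.

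Given $R_0>0$, choose $w\in\dS$ such that $D(-w)$ is a small ball centred at $\xi$, so small that $\ip xw\geq R_0$ at some point of $M$. In both cases $\ip xw$ is negative outside a compact subset of $M$. So it attains a maximum $R\geq R_0$. At the maximum point $w^T=0$, and hence $\ip Nw=\pm\sqrt{1+R^2}$. By \eqref{height}, the Hessian there is
$$R\pm\sqrt{1+R^2}\,A\leq0 .$$
The principal curvatures at this point thus have a common sign and absolute value at least $R/\sqrt{1+R^2}$. For large $R_0$ this number exceeds $\sup|\ka|$, contradicting $\la_1<\ka<\la_n$.
\end{proof}

\section{A touching lemma}\label{S:touch}

The following lemma takes the place of a maximum principle at infinity.

\begin{lemma}\label{touch}
Let $a=\tanh\alpha$ be admissible. Then there are $p\in\Hy^{n+1}$ and $y_*\in M$ such that the function
$$\psi=\ip\Phi p+\sinh(t-\alpha)$$
vanishes at $y_*$ and is nonpositive near $y_*$.
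\end{lemma}

\begin{proof}
By Lemma~\ref{blocked}, there is a ball $D=D(v)$ with a lift $s$ and distinct blocked points $\xi_1,\xi_2\in\partial D$. Let $p_0\in\Hy^{n+1}$ be the positive multiple of $\hat\xi_1+\hat\xi_2$. Then $\ip{p_0}v=0$. For $r\geq0$ put
$$p_r=\cosh r\;p_0+\sinh r\;v\in\Hy^{n+1},\qquad \psi_r=\ip\Phi{p_r}+\sinh(t-\alpha).$$
Let $U$ be the set of $y\in M$ such that $s_y$ and $s$ agree at some point of $D(\Phi(y))\cap D$. It contains $s(D)$. It is open, because $s_y(\eta)$ is continuous in $y$ and the fibres of $z$ are discrete.

We first estimate $\psi_r$ on $U$. Let $y\in U$. By Lemma~\ref{enlarge} and \eqref{unique}, the round ball $E(y)$ has a lift that agrees with $s$ on $E(y)\cap D$. So $E(y)$ contains neither $\xi_1$ nor $\xi_2$. Therefore
$$\ip\Phi{p_0}\leq0\quad\text{and}\quad\ip{N_\alpha}{p_0}\leq0\qquad\text{on }U.$$
We have $\Phi=\cosh(t-\alpha)N_\alpha+\sinh(t-\alpha)x_\alpha$ and $\ip{x_\alpha}{p_0}\leq-1$. Use the first inequality above where $t\leq\alpha$ and the second where $t>\alpha$. For the function $h=-\ip\Phi{p_0}$ this gives
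$$h\geq\max\{0,\sinh(t-\alpha)\}\qquad\text{on }U.$$
Consequently
\begin{equation}\label{psir}
\psi_r=-h\cosh r+\ip\Phi v\sinh r+\sinh(t-\alpha)\ \leq\ \ip\Phi v\sinh r\qquad\text{on }U.
\end{equation}
In particular $\psi_0\leq0$ on $U$.

On the other hand, $\psi_r$ takes positive values on $U$ when $r$ is large. Indeed, $p_0+v$ is a positive multiple of $\hat\eta_\infty$ for some $\eta_\infty\in S^n$, and $\eta_\infty\in D$ as $\ip v{p_0+v}=1$. The point $y=s(\eta_\infty)$ lies in $U$, and $\eta_\infty$ is the centre of $D(\Phi(y))$. So $\ip{\Phi(y)}{p_0+v}>0$, and $\psi_r(y)\to\infty$ as $r\to\infty$.

Let $r_*$ be the infimum of those $r\geq0$ for which $\psi_r$ is positive somewhere on $U$. Then $\psi_{r_*}\leq0$ on $U$. Choose $r_j\to r_*$ and $y_j\in U$ with $\psi_{r_j}(y_j)>0$. It remains to show that a subsequence of the $y_j$ converges to a point $y_*\in U$, for then $p=p_{r_*}$ and $y_*$ are as required.

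By \eqref{psir}, $\ip{\Phi(y_j)}v>0$. The component of $\Phi$ in the Euclidean space $p_0^\perp$ has length $\sqrt{1+h^2}$, and $v$ is a unit vector of this space. So $\ip\Phi v\leq1+h$ on $U$, and the equality in \eqref{psir} gives
$$e^{-r_j}h(y_j)\leq\sinh r_j+\sinh\bigl(t(y_j)-\alpha\bigr).$$
Hence the numbers $h(y_j)$, and with them the vectors $\Phi(y_j)$, are bounded. Along a subsequence, $\Phi(y_j)\to w\in\dS$ with $\ip wv\geq0$. By \eqref{meet} there is a point $\eta\in D(w)\cap D$.

Let $V$ be a small neighbourhood of the centre $z_w$ of $D(w)$. Discarding finitely many terms, we may assume that $z(y_j)\in V$ and that $D(\Phi(y_j))$ contains $V$ and $\eta$, for all $j\geq 1$. Since $y_j\in U$, \eqref{unique} gives $s_{y_j}(\eta)=s(\eta)$. So the lifts $s_{y_j}$ all agree at $\eta$, and by \eqref{unique} again they agree on $V$. Thus
$$y_j=s_{y_j}(z(y_j))=s_{y_1}(z(y_j))\longrightarrow s_{y_1}(z_w)=:y_* .$$
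By continuity $\Phi(y_*)=w$ and $s_{y_*}(\eta)=s(\eta)$. So $y_*\in U$.
\end{proof}

\section{Proofs of Theorems~\ref{gap} and~\ref{near}}\label{S:proof}

For the first theorem we take $\ka$ to be constant. For the second we let it vary slowly.

\begin{proof}[Proof of Theorem~\ref{gap}]
If $\sup\la_k\geq1$, the conclusion holds at every point. If $\inf\la_{k+1}\leq-1$, the same is true after replacing $N$ by $-N$. In the remaining case, choose a constant $\ka\in(-1,1)$ with
$$\sup\la_k<\ka<\inf\la_{k+1}.$$
By \eqref{phimetric} and the completeness of $M$, it is separating. Perform a reversal if Lemma~\ref{lift} requires one, replacing $k$ by $n-k$.

Let $a$ be any number in $(-1,\ka)$ with $a\geq\sup\la_k$. Choose $\delta>0$ with $\ka+2\delta<\min\{1,\inf\la_{k+1}\}$. Where $a<a'\leq\theta_\eta\leq\ka+\delta$, we have $\omega(\theta_\eta)\geq\min\{a'-a,\delta\}$, and $|\theta_\eta|$ is bounded away from $1$. By \eqref{angle}, $a$ is admissible.

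Take $p$, $y_*$ and $\psi$ from Lemma~\ref{touch}. By \eqref{height},
$$\nabla\psi=\cosh t\,(\ka-A)p^T .$$
So $p^T=0$ at $y_*$, which means that $p=x_\tau(y_*)$ for some real $\tau$. Then
$$0=\psi(y_*)=\sinh(\tau-t)+\sinh(t-\alpha),$$
and hence $\tau=\alpha$. Thus $\ip xp=-\cosh\alpha$ and $\ip Np=\sinh\alpha$ at $y_*$. By \eqref{height} once more, the Hessian of $\psi$ at $y_*$ is
$$\cosh t\,\cosh\alpha\;(A-\ka)(1-aA).$$
It is nonpositive, and $\la_{k+1}>\ka$. We conclude that
\begin{equation}\label{cartan}
a\,\la_{k+1}(y_*)\geq1 .
\end{equation}

If $a\leq0$, then $\la_{k+1}>a$ would give $a\la_{k+1}\leq a^2<1$. So every allowed choice of $a$ is positive. This forces $\sup\la_k>0$, and \eqref{cartan} with $a=\sup\la_k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{near}]
Suppose that the conclusion fails. Then for some $m\in(0,1)$ the closed sets
$$P=\{\la_k\geq-m\},\qquad Q=\{\la_{k+1}\leq m\}$$
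are at distance at least $m$ from each other. Either of them may be empty.

A $1$-Lipschitz function on a Riemannian manifold can be uniformly approximated by smooth $2$-Lipschitz functions~\cite{gw}. Approximate $\min\{\dist(\cdot,Q),m\}$ in this way to within $m/4$, and compose with a cutoff. We obtain a smooth function $\chi:M\to[-1,1]$ with $\chi=1$ on $P$, $\chi=-1$ on $Q$ and $|\nabla\chi|\leq L$ for some constant $L$. Put
$$\ka=\ep\chi,\qquad\text{where}\quad 0<(2+8L)\,\ep\leq m/2 .$$
Then $\ep\leq1/4$, $\la_k<\ka<\la_{k+1}$, and the following hold.
\begin{enumerate}
\item On $P$ we have $\ka=\ep$, $\nabla\ka=0$, and $\omega(c)\geq c$ for $0\leq c\leq2\ep$.
\item On $Q$ we have $\ka=-\ep$, $\nabla\ka=0$, and $\omega(c)\geq|c|$ for $-2\ep\leq c\leq0$.
\item Elsewhere $\omega(c)\geq m-2\ep\geq2\ep+8|\nabla\ka|$ for $|c|\leq2\ep$.
\end{enumerate}
In particular,
\begin{equation}\label{slow}
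\omega(\ka)\geq\ep+8|\nabla\ka|\qquad\text{on }M .
\end{equation}
So the form \eqref{phimetric} is at least $\ep^2|X|^2$, and $\ka$ is separating. Reversal interchanges $P$ and $Q$ and preserves (1)--(3). We may therefore assume that the lifts of Lemma~\ref{lift} exist.

We claim that $a=0$ is admissible, with $\delta=\ep$. A point where $0<a'\leq\theta_\eta\leq\ka+\ep$ does not lie in $Q$, and has $\theta_\eta\leq2\ep\leq1/2$. By \eqref{angle}, (1) and (3),
$$|\nabla\theta_\eta|\geq\tfrac12\,\omega(\theta_\eta)\geq\tfrac12a'+2|\nabla\ka|$$
at such a point. This proves the claim.

Take $p$, $y_*$ and $\psi$ from Lemma~\ref{touch}, with $\alpha=0$. Let $q=-\ip xp-1$. This function is nonnegative and vanishes only where $x=p$. The function
$$f=\frac{\psi}{\cosh t}=\ip Np-\ka q$$
has a local maximum at $y_*$, with value $0$. By \eqref{height},
\begin{equation}\label{gradf}
\nabla f=(\ka-A)p^T-q\,\nabla\ka .
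\end{equation}
At $y_*$ we have $\ip Np=\ka q$, so
$$|p^T|^2=\ip xp^2-1-\ip Np^2=q^2+2q-\ka^2q^2\geq q^2/4 .$$
As $\nabla f(y_*)=0$, this gives $\omega(\ka)\,q/2\leq q\,|\nabla\ka|$ at $y_*$. By \eqref{slow}, $q(y_*)=0$. Hence $p=x(y_*)$.

Thus $q$, $\nabla q$ and $p^T$ all vanish at $y_*$, and $\nabla_Xp^T=-X$ there. Differentiating \eqref{gradf}, we find that the Hessian of $f$ at $y_*$ is $A-\ka$. It has the positive eigenvalue $\la_n-\ka$, which is impossible at a local maximum.
\end{proof}

\section{Ricci curvature in higher dimensions}\label{S:higher}

Theorem~\ref{near} shows that a complete hypersurface whose Ricci curvature is uniformly below that of a hyperplane must have violently oscillating mean curvature.

\begin{theorem}\label{higher}
Let $M$ be a complete hypersurface of $\Hy^{n+1}$, $n\geq3$, and let $\ep>0$. The inequality $\Ric\leq-(n-1)-\ep$ cannot hold everywhere on $M$ in any of the following cases.
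\begin{enumerate}
\item $H$ is bounded above, or bounded below, or uniformly continuous.
\item At some point exactly one principal curvature is positive, or exactly one is negative.
\item The sectional curvature of $M$ is bounded above or bounded below.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the inequality holds. By \eqref{gauss},
\begin{equation}\label{ricci}
\la_i(\la_i-H)\geq\ep\qquad\text{for all }i .
\end{equation}
So no $\la_i$ vanishes, and they do not all have the same sign. Hence $\la_k<0<\la_{k+1}$ on $M$ for some fixed $k$. Let $y_j$ and $y_j'$ be given by Theorem~\ref{near}.

By \eqref{ricci},
$$\la_k+\frac{\ep}{|\la_k|}\leq H\leq\la_{k+1}-\frac{\ep}{\la_{k+1}} .$$
Thus $H(y_j)\to+\infty$ and $H(y_j')\to-\infty$, while $\dist_M(y_j,y_j')\to0$. This excludes (1).

In case (2) we may assume that $k=n-1$. Then \eqref{ricci} with $i=n-1$ gives $H-\la_{n-1}>0$. As $n\geq3$, it follows that $\la_n>|\la_1|$. So $|A|(y_j')\to0$, contradicting \eqref{ricci}.

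We may therefore assume that $k\leq n-2$. By \eqref{ricci}, the positive numbers $\la_{n-1}$ and $\la_n$ both exceed $H$. The negative principal curvatures then have sum less than $-H$, so $\la_1<-H/n$ wherever $H>0$. Along the sequence $y_j$, the sectional curvatures $-1+\la_{n-1}\la_n$ and $-1+\la_1\la_n$ tend to $+\infty$ and $-\infty$ respectively. This excludes (3).
\end{proof}

We finish with some other consequences. The third of them removes the lower bound on the Ricci curvature from the theorem of~\cite{acs} quoted in the introduction.

\begin{corollary}\label{others}
The following hold for all $n\geq2$.
\begin{enumerate}
\item A complete hypersurface of $\Hy^{n+1}$ with $\Ric\leq-(n-1)$ has $\inf|H|=0$. In particular it is minimal if $H$ is constant.
\item A closed hypersurface immersed in a hyperbolic $(n+1)$-manifold, on which $\det A$ never vanishes, has definite second fundamental form.
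\item A complete minimal hypersurface of $\Hy^4$ has $\inf|\det A|=0$.
\item If the principal curvatures of a complete hypersurface of $\Hy^{n+1}$ lie in $[-1,1]$, then the closure of the set of their values is an interval.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Otherwise we may assume that $H\geq h>0$ for a constant $h$. By \eqref{gauss}, each $\la_i$ is either nonpositive or at least $H$. Both kinds occur at each point, since their sum is $H$. The number of each kind is constant on $M$. So $\la_k\leq0$ and $\la_{k+1}\geq h$ for some $k$, contrary to Theorem~\ref{near}.

(2) The universal cover of a component of the hypersurface is a complete hypersurface of $\Hy^{n+1}$ whose principal curvatures are bounded away from zero. By Theorem~\ref{near}, they have a common sign.

(3) Otherwise we may choose $N$ so that $\la_1\leq\la_2<0<\la_3$. Then $\la_3=|\la_1|+|\la_2|$, so $|\det A|\leq\la_3^3$. But $\inf\la_3=0$ by Theorem~\ref{near}.

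(4) Each set $\la_i(M)$ is an interval. If the closure of their union were not an interval, we would have $\sup\la_k<\inf\la_{k+1}$ for some $k$. Theorem~\ref{gap} would then give $0<a<1$ and a principal curvature at least $1/a>1$.
\end{proof}

\section{Appendix: Maximal balls}\label{S:app}

For completeness we give the argument of Kulkarni and Pinkall~\cite{kp} in the form that we have used.

\begin{lem}[see Lemma~\ref{maxball}]
Let $z:M\to S^n$ be a local diffeomorphism, with $M$ connected and $n\geq2$. Either $z$ is a diffeomorphism onto $S^n$ or onto the complement of a point, or some round ball has a lift with two distinct blocked points.
\end{lem}

\begin{proof}
Suppose first that $S^n\setminus\{\xi\}$ has a lift $s$, for some $\xi$. Its image is open. If it is also closed, then $z$ is a diffeomorphism onto $S^n\setminus\{\xi\}$. If not, a boundary point of the image lies over $\xi$. The local inverse of $z$ at this point agrees with $s$ somewhere, hence on a punctured ball about $\xi$. So all of $S^n$ has a lift, and $z$ is a diffeomorphism.

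Assume from now on that no complement of a point has a lift. Fix $y\in M$ and identify $S^n$ with $\R^n\cup\{\infty\}$ by stereographic projection from $z(y)$. Let $\mathcal B$ be the family of closed Euclidean balls $B$ for which $S^n\setminus B$ has a lift sending $\infty$ to $y$. It contains all sufficiently large balls centred at the origin. By \eqref{unique}, these lifts agree on their common domains. Any two members of $\mathcal B$ meet, since otherwise $S^n$ would have a lift.

It follows that a sequence in $\mathcal B$ whose radii tend to their infimum $R$ has a subsequence converging to a closed ball $B$ of radius $R$. The lifts combine to give a lift $s$ of $D=S^n\setminus B$. By our assumption, $R>0$. We place the origin at the centre of $B$.

Suppose that there is a point $\xi_0\in\partial B$ such that no other point of $\partial B$ is blocked. For each $\xi\in\partial B\setminus\{\xi_0\}$, choose an open Euclidean ball $B(\xi,3r_\xi)$ with a lift that agrees with $s$ on its intersection with $D$. If $B(\xi,r_\xi)$ meets $B(\xi',r_{\xi'})$ and $r_{\xi'}\leq r_\xi$, then $B(\xi',r_{\xi'})\subset B(\xi,3r_\xi)$. The two lifts agree on $B(\xi',r_{\xi'})$, because this ball is connected and meets $D$. Hence $s$ extends to a lift of the complement of the compact set
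$$K=B\setminus\bigcup_{\xi\neq\xi_0}B(\xi,r_\xi),$$
and $K\cap\partial B\subset\{\xi_0\}$.

Let $\ep>0$ be small. If $b\in K$ and $b\cdot\xi_0\geq R^2/2$, then
$$|b-\ep\xi_0|^2\leq R^2(1-\ep+\ep^2).$$
The points of $K$ with $b\cdot\xi_0\leq R^2/2$ form a compact subset of the interior of $B$. So for small $\ep$ the set $K$ lies in a closed ball about $\ep\xi_0$ of radius less than $R$. That ball belongs to $\mathcal B$, contradicting the choice of $R$. Therefore $s$ has at least two blocked points.
\end{proof}

\end{document}
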